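\documentclass[12pt]{amsart}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Bochner's problem in codimension one]{Bochner's problem in
  codimension one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  G\'omez-Ullate, Kamran and Milson extended Bochner's theorem to
  second-order operators that have polynomial eigenfunctions of every
  degree except zero. We give a short, self-contained proof of their
  theorem and of the accompanying classification of exceptional
  subspaces. It rests on one observation: the leading Laurent
  coefficient of the operator at a pole is the equation of the
  invariant subspace. Only the eigenfunctions of degree at most five
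  are used. The original statement omits two degenerate cases, and we
  determine both exactly.
\end{abstract}

\maketitle

\section{INTRODUCTION AND STATEMENT OF RESULTS}
\label{sect:intro}

Routh \cite{Ro} and Bochner \cite{Bo} asked which operators
\begin{equation}
  \label{eq:T}
  T(y)=p(x)y''+q(x)y'+r(x)y
\end{equation}
have a polynomial eigenfunction, or \emph{eigenpolynomial}, of every
degree. The first three degrees already decide the form of $T$.

\begin{thm}[Bochner]
  \label{thm:bochner}
  If $T$ has eigenpolynomials of degrees $0,1,2$, then $p,q,r$ are
  polynomials of degrees at most $2,1,0$, respectively.
\end{thm}

\noindent Indeed, $r=T(1)$, $q=T(x)-xr$ and $2p=T(x^2)-2xq-x^2r$. An
operator with such coefficients will be called \emph{classical}.
Throughout, the scalars are $\Kset=\Rset$ or $\Cset$, the space of
polynomials of degree at most $n$ is denoted by $\cP_n$, and operators
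whose coefficients agree outside a finite set are identified.

G\'omez-Ullate, Kamran and Milson \cite{GKM10} discovered that new
operators appear when degree zero is left out. Given constants
$b\neq c$, write
\[ t=x-b,\qquad a=1/(c-b),\qquad\text{so that}\quad at-1=a(x-c). \]
Their operators depend on three more constants $k_0,k_1,k_2$, and read
\begin{equation}
  \label{eq:X1}
  T(y)=(k_2t^2+k_1t+k_0)\,y''
  +\Big(k_1+\frac{2k_0}{t}\Big)\big((at-1)y'-ay\big).
\end{equation}
The role of $\cP_n$ is now played by its codimension one subspace
\begin{equation}
  \label{eq:E}
  \cE_n=\{f\in\cP_n: f'(b)+af(b)=0\}
  =\langle at-1,\,t^2,\ldots,t^n\rangle .
\end{equation}
Our purpose is to give a simple proof of their main theorem
\cite[Theorem 1.2]{GKM10}, in the following corrected and sharpened
form.

\begin{thm}
  \label{thm:main}
  The operator \eqref{eq:X1} preserves $\cE_n$ for every $n\geq1$. If
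  $k_0\neq0$, it has no eigenpolynomial of degree $0$. It has one of
  every degree $n\geq 1$ provided that
  \begin{equation}
    \label{eq:nonres}
    sk_2+ak_1\neq0,\qquad s=2,3,4,\ldots.
  \end{equation}

  Conversely, let $T$ be any operator \eqref{eq:T} that has
  eigenpolynomials of degrees $1,2,3,4,5$ and none of degree $0$. Then
  exactly one of the following holds.
  \begin{itemize}
  \item[(a)] The eigenpolynomials of $T$ have no common zero, and $T$
    is the sum of a constant and an operator \eqref{eq:X1} with
    $k_0\neq0$.
  \item[(b)] The eigenpolynomials of $T$ have a common zero $b$, and
    $T=(x-b)\,S\,(x-b)^{-1}$ for a classical operator $S$.
  \end{itemize}
\end{thm}

The first half is the following computation, as in \cite{GKM10}. For
the operator \eqref{eq:X1} we have $T(at-1)=0$ and, for $n\geq2$,
\begin{equation}
  \label{eq:action}
  T(t^n)=\lambda_nt^n+\big(n(n-2)k_1+2(n-1)ak_0\big)t^{n-1}
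  +n(n-3)k_0t^{n-2},
\end{equation}
where $\lambda_n=(n-1)(nk_2+ak_1)$. For $n=2$ the right side is
$\lambda_2t^2+2k_0(at-1)$, and for $n=3$ its last term vanishes. Thus
$T$ acts on the basis \eqref{eq:E} by a triangular matrix with diagonal
$\lambda_1,\ldots,\lambda_n$. Since
\[ \lambda_n-\lambda_m=(n-m)\big((n+m-1)k_2+ak_1\big), \]
condition \eqref{eq:nonres} makes the diagonal entries distinct, and
so gives an eigenpolynomial of each degree $n\geq1$. Finally, for a
polynomial $f$ the residue of $T(f)$ at $b$ is $-2k_0(f'(b)+af(b))$.
If $k_0\neq0$, it follows that $1$ is not an eigenfunction, and that
every eigenpolynomial of degree $n$ lies in $\cE_n$ and has eigenvalue
$\lambda_n$.

\medskip
\noindent\textbf{Remark 1.}
The statement in \cite{GKM10} assumes eigenpolynomials of all positive
degrees in the converse, and mentions neither \eqref{eq:nonres} nor
case (b).\footnote{We follow the numbering of the arXiv versions of the
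  papers cited. That of \cite{GKM10} has $a=1/(b-c)$ in the
  introduction and $a=1/(c-b)$ in the final proof. The second sign is
  the correct one.} Without them it is false. If $k_0\neq0$ and
$2k_2+ak_1=0$, then \eqref{eq:X1} acts on $\cE_2$ as a Jordan block and
has no quadratic eigenpolynomial. Conjugating the Hermite operator
$y''-2xy'$ by $x$ gives
\[ T(y)=y''-\Big(2x+\frac2x\Big)y'+\Big(2+\frac{2}{x^2}\Big)y, \]
which has the eigenpolynomials $xH_{n-1}(x)$, $n\geq1$, and no constant
one. Because of its double pole, it is not of type (a). The same
authors later excluded case (b) by requiring that there be no common
factor \cite{GKM12}.

\medskip
The parameter values not covered by \eqref{eq:nonres} can also be
settled, so that the direct statement of \cite{GKM10} is obtained in
every case where it is true.

\begin{prop}
  \label{prop:res}
  Suppose that $k_0\neq0$ and that $sk_2+ak_1=0$ for an integer
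  $s\geq2$. The operator \eqref{eq:X1} has eigenpolynomials of all
  degrees $n\geq1$ if and only if $k_2\neq0$, $k_1^2=4k_0k_2$, and $s$
  is odd.
\end{prop}

In \cite{GKM10} the converse is deduced from a classification of
subspaces, whose proof takes up most of that paper. Two subspaces of
$\cP_n$ are \emph{projectively equivalent} if they are related by a map
\begin{equation}
  \label{eq:proj}
  f(x)\mapsto (g_{21}x+g_{22})^n
  f\Big(\frac{g_{11}x+g_{12}}{g_{21}x+g_{22}}\Big),
  \qquad (g_{ij})\in\SL(2,\Kset).
\end{equation}
We do not need this classification, but our argument yields it in a few
more lines.

\begin{thm}
  \label{thm:sub}
  Let $n\geq5$, and let $M\subset\cP_n$ have codimension one. Suppose
  that some operator \eqref{eq:T} with rational coefficients preserves
  $M$ but not $\cP_n$. Then $M$ is projectively equivalent to
  $\langle x+1,x^2,\ldots,x^n\rangle$ or to $\cP_{n-1}$.
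\end{thm}

\noindent This is \cite[Theorem 1.4]{GKM10}, with the trivial
alternative $\cP_{n-1}$ included as it is in
\cite[Theorem 4.1]{GKM10}. The Sturm--Liouville characterization that
is announced in \cite{GKM10} and proved in \cite{GKM09} is not treated
here.

Let us compare our argument with earlier ones. The original proof
attaches a projective covariant to $M$, and goes through a series of
lemmas according to the multiplicities of its roots. The simplest proof
known to us is the later one in \cite[Section 3]{GKM12}, which
classifies infinite flags. It puts a basis in echelon form at a pole,
uses two Wronskians to reduce to three normal forms, and rules out one
of these by splitting $T$ into homogeneous parts and examining the
possible lowest degrees in turn. Both proofs then obtain the form of
$T$ from a separate description of all operators that preserve $\cE_n$
\cite[Proposition 4.10]{GKM07}. Poles are analysed in arbitrary finite
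codimension in \cite[Lemmas 3.1--3.3]{GKM13} and in \cite{GGM19}, by
means of the gaps in the sequence of vanishing orders.

We take three ideas from these works. The coefficients of $T$ can be
solved for from three polynomials \cite{GKM07,GKM10}. The most singular
part of $T$ can be tested on monomials \cite{GKM12,GKM13}. The polar
coefficients of $T(f)$ are functionals that annihilate any invariant
polynomial subspace \cite[Section 4]{GGM19}. The simplification comes
from noticing that in codimension one the leading functional $\ell$
\emph{defines} the subspace. Evaluating $\ell$ on $T(t^5)$ and $T(t^4)$
then replaces the normal forms, the homogeneous decomposition and the
gap sequences. The description of all operators preserving $\cE_n$ is
not needed either, because $r$ and $q$ can be written down at once and
$p$ follows by a subtraction.

The whole proof of the converse consists of Proposition
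\ref{prop:pole} and Section \ref{sect:main}. Sections \ref{sect:sub}
and \ref{sect:res} are complements on which it does not depend.

\section{THE EQUATION OF AN INVARIANT SUBSPACE}
\label{sect:pole}

Let $T$ have rational coefficients. A \emph{pole} of $T$ is a point of
$\Cset$ at which $p$, $q$ or $r$ has a pole. Its \emph{order} is the
largest of the three pole orders.

\begin{prop}
  \label{prop:pole}
  Let $n\geq5$. Suppose that $T$ preserves a codimension one subspace
  $M\subset\cP_n$ and has a pole at $b$. Then $b$ is the only pole of
  $T$, and $M$ is the kernel in $\cP_n$ of a functional
  \[ \ell(f)=\beta f'(b)+\gamma f(b),\qquad b,\beta,\gamma\in\Kset, \]
  which vanishes on every eigenpolynomial of $T$. If $\beta\neq0$, the
  pole is simple.
\end{prop}

\begin{proof}
  We first take $\Kset=\Cset$. Put $t=x-b$, let $d\geq1$ be the order
  of the pole, and let $\alpha,\beta,\gamma$ be the coefficients of
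  $t^{-d}$ in $p,q,r$. They are not all zero. For a polynomial $f$, the
  coefficient of $t^{-d}$ in $T(f)$ is
  \[ \ell(f)=\alpha f''(b)+\beta f'(b)+\gamma f(b). \]
  This vanishes whenever $T(f)$ is a polynomial, in particular on
  eigenpolynomials and on $M$. Since $M$ has codimension one,
  \[ M=\{f\in\cP_n:\ell(f)=0\}. \]
  Hence $t^3,t^4,t^5\in M$, and their images under $T$ are polynomials
  annihilated by $\ell$.

  Suppose that $\alpha\neq0$. As
  $T(t^3)=6\alpha t^{1-d}+O(t^{2-d})$ is a polynomial, $d=1$. Then
  $T(t^5)=20\alpha t^2+O(t^3)$, so $\ell(T(t^5))=40\alpha^2\neq0$, a
  contradiction. Therefore $\alpha=0$, and $t^2\in M$ as well.

  Suppose that $\beta\neq0$. Eliminating $p$ by means of the polynomial
  $T(t^2)=2p+2tq+t^2r$, we get
  \begin{align*}
    T(t^3)&=3t\,T(t^2)-3t^2q-2t^3r,\\
    T(t^4)&=6t^2\,T(t^2)-8t^3q-5t^4r.
  \end{align*}
  The first line shows that $d\leq2$. If $d=2$, the second gives
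  $T(t^4)=-8\beta t+O(t^2)$, so $\ell(T(t^4))=-8\beta^2\neq0$, again a
  contradiction. Therefore $d=1$.

  A second pole $b^*$ would likewise give a non-zero functional
  $\beta^*f'(b^*)+\gamma^*f(b^*)$ vanishing on $M$, and so on $t^2$ and
  $t^3$. This is impossible, because their Wronskian $t^4$ is non-zero
  at $b^*$.

  If $\Kset=\Rset$, we apply the above to the complexification of $M$.
  The pole is unique, hence real, and so $\beta$ and $\gamma$ are real.
\end{proof}

\noindent The bound $n\geq5$ cannot be lowered: $T(y)=y''/x$ preserves
the subspace $\langle1,x,x^3,x^4\rangle$ of $\cP_4$, whose equation is
$f''(0)=0$.

\section{PROOF OF THEOREM \ref{thm:sub}}
\label{sect:sub}

We combine Proposition \ref{prop:pole} with two changes of variable
that also appear in \cite[Propositions 3.3 and 4.3]{GKM07}. The maps
\eqref{eq:proj} act on all rational functions, and conjugation by them
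preserves the class of operators \eqref{eq:T} with rational
coefficients.

Let $T$ preserve $M$, and choose $f\in\cP_n$ with $T(f)\notin\cP_n$. If
$T$ has no pole, then $T(f)$ is a polynomial of degree greater than
$n$. The inversion $y(x)\mapsto x^ny(-1/x)$ sends $f$ to a polynomial
and $T(f)$ to a function with a pole at $0$, so the conjugated operator
has a pole. We may therefore assume that $T$ has a pole. By Proposition
\ref{prop:pole} and a translation, we may assume that $M$ has the
equation $\beta f'(0)+\gamma f(0)=0$.

If $\beta=0$, then $M=\langle x,\ldots,x^n\rangle$, which the inversion
carries to $\cP_{n-1}$. Otherwise
$M=\langle1-ax,x^2,\ldots,x^n\rangle$ with $a=\gamma/\beta$. The map
\[ y(x)\mapsto(1+\kappa x)^n\,y\Big(\frac{x}{1+\kappa x}\Big) \]
preserves $\langle x^2,\ldots,x^n\rangle$ and sends $1-ax$ to
$1+(n\kappa-a)x+O(x^2)$. For $\kappa=(1+a)/n$ it carries $M$ to
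$\langle x+1,x^2,\ldots,x^n\rangle$. \qed

\section{PROOF OF THEOREM \ref{thm:main}}
\label{sect:main}

Only the converse remains. Let $T(P_n)=\theta_nP_n$ with $\deg P_n=n$
for $n=1,\ldots,5$. Then $M=\langle P_1,\ldots,P_5\rangle$ is an
invariant subspace of codimension one in $\cP_5$, and $1\notin M$.
Write the first three eigenvalue equations as
\[
  \frac{x^2P_n''}{P_n}\cdot\frac{p}{x^2}
  +\frac{xP_n'}{P_n}\cdot\frac{q}{x}+r=\theta_n,\qquad n=1,2,3.
\]
The matrix of this linear system is rational. As $x\to\infty$, it tends
to the invertible matrix with rows $(0,1,1)$, $(2,2,1)$, $(6,3,1)$.
Hence $p/x^2$, $q/x$ and $r$ are rational functions, bounded at
infinity. By hypothesis $r=T(1)$ is not constant, so it has a pole $b$.
Let $\ell(f)=\beta f'(b)+\gamma f(b)$ be the functional given by
Proposition \ref{prop:pole}, and put $t=x-b$. Since $1\notin M$, we
have $\gamma\neq0$.

If $\beta=0$, every eigenpolynomial vanishes at $b$. The operator
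$S=t^{-1}Tt$ has the eigenpolynomials $P_1/t$, $P_2/t$, $P_3/t$, of
degrees $0,1,2$, and is classical by Theorem \ref{thm:bochner}. This is
case (b).

If $\beta\neq0$, then $M=\cE_5$ with $a=\gamma/\beta\neq0$. The
elements $at-1$ and $t^2$ of $M$ have no common zero, so neither do the
$P_n$. Moreover, $P_1$ is a multiple of $at-1$, and after subtracting
$\theta_1$ from $T$ we have $aq+(at-1)r=T(at-1)=0$. The function $r$ is
bounded at infinity, and its only pole is a simple one at $b$. Hence,
for some constants $k_1$ and $k_0\neq0$,
\[
  r=-a\Big(k_1+\frac{2k_0}{t}\Big),\qquad
  q=(at-1)\Big(k_1+\frac{2k_0}{t}\Big).
\]

To find $p$, subtract from $T$ the operator \eqref{eq:X1} with these
$k_0,k_1$ and with $k_2=0$. The difference is $y\mapsto hy''$, where
$h=p-k_1t-k_0$, and it preserves $M$. Applying it to $t^2$ and $t^3$
shows that $h$ and $th$ lie in $M$. Now $\ell(th)=0$ gives $h(b)=0$,
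and then $\ell(h)=0$ gives $h'(b)=0$. Since $h/x^2$ is bounded at
infinity, $h=k_2t^2$ for a constant $k_2$. This is case (a). \qed

\section{PROOF OF PROPOSITION \ref{prop:res}}
\label{sect:res}

Degenerate parameters for exceptional Jacobi operators of any
codimension are studied in \cite{GGM24}. For \eqref{eq:X1} a direct
argument suffices.

If $k_2=0$, then $k_1=0$ and all the $\lambda_n$ vanish. The kernel of
$T$ has dimension at most two, so there cannot be eigenpolynomials of
all positive degrees. We may thus rescale $T$ so that $k_2=1$. Regard
all functions as functions of $t$, and write $p=(t-u)(t-v)$ with
$u,v\in\Cset$ non-zero. Put $\mu=au$ and $\nu=av$. Then
\[
  k_1=-(u+v),\quad k_0=uv,\quad \mu+\nu=s,\quad \lambda_n=(n-1)(n-s),
\]
and the condition $k_1^2=4k_0k_2$ means that $u=v$.

Suppose that $u=v$ and that $s$ is odd. Then $p$ has a double zero at
$t=u$, and $q$ vanishes there because $k_1t+2k_0=-2u(t-u)$. So $T$ does
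not lower the order of a zero at $u$. It therefore preserves the space
of elements of $\cE_n$ divisible by $(t-u)^{n-1}$, which is the line
spanned by
\[ (t-u)^{n-1}\big((\mu-n+1)t-u\big). \]
This eigenpolynomial has degree $n$, because $\mu=s/2$ is not an
integer.

Suppose instead that $u\neq v$ or that $s$ is even, and assume that
there is an eigenpolynomial $P_n$ of every degree $n\geq1$. We have
\[ -\frac qp=\frac2t+\frac{\mu-1}{t-u}+\frac{\nu-1}{t-v}. \]
By Abel's formula, the Wronskian of two independent eigenfunctions with
the same eigenvalue is a non-zero multiple of
\[ W=t^2(t-u)^{\mu-1}(t-v)^{\nu-1}. \]
As $\lambda_1=\lambda_s$, this applies to $P_1$ and $P_s$, so $W$ is a
polynomial. If $u\neq v$, it follows that $\mu,\nu$ are positive
integers. If $u=v$, the same holds because $\mu=\nu=s/2$. Label the
roots so that $\mu\leq\nu$, and put $\phi=(t-u)^\mu$ and
$\psi=(t-v)^\nu$. From $(at-1)\phi'-a\phi=(\mu-1)at\phi/(t-u)$ and
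$ak_0=\mu v=\nu u$ we get
\[
  T(\phi)=\frac{(\mu-1)\phi}{t-u}\big(\mu(t-v)-st+2\mu v\big)
  =(1-\mu)\nu\,\phi=\lambda_{\nu+1}\phi .
\]
By symmetry, $\psi$ is an eigenpolynomial too. Since $\phi$ and
$P_{\nu+1}$ have the same eigenvalue and different degrees,
\[
  \Big(\frac{P_{\nu+1}}{\phi}\Big)'=\frac{CW}{\phi^2}
  =\frac{C\,t^2(t-v)^{\nu-1}}{(t-u)^{\mu+1}},\qquad C\neq0.
\]
If $u=v$, the right side is $Ct^2/(t-u)^2$. Its residue $2Cu$ is not
zero, which is impossible for the derivative of a rational function. If
$u\neq v$, let $\kappa$ be the value of $P_{\nu+1}/\phi$ at $v$. The
eigenpolynomial $P_{\nu+1}-\kappa\phi$ has degree $\nu+1$ and a zero of
order $\nu$ at $v$, so it equals $(At+B)\psi$ with $A\neq0$. Both it
and $\psi$ lie in $\cE_{\nu+1}$, and hence so does $t\psi$. But $t\psi$
has a simple zero at $t=0$, which \eqref{eq:E} forbids. \qed

\end{document}
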